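# Periodic One-Dimensional Hopping Model with Many Holes and Random Directional Impurities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the steady state velocity $V$ of $K$ holes on a ring of $N$ particles when every bond is a directional impurity, with independent random exchange rates for each particle–bond pair. A trapped hole can be freed by the holes behind it. This leads to a hierarchy of exponents $\kappa_1\le\kappa_2\le\dots$, which begins with Kesten's exponent and solves an explicit convex optimization problem. For $\kappa_1<1$ and every fixed $K$, we find the exact power of $N$ with which $V$ vanishes. At a fixed fraction of holes we prove that $V$ stays bounded away from zero, however weak the mean bias $f$. As $f\to0$, the velocity is doubly exponentially small: $\ln\ln(1/V)$ is of order $1/f$.

PACS: 02.50.-r, 05.40.-a, 05.60.-k

## 1 Introduction

Few driven systems with quenched disorder have a steady state that can be computed. The basic example is one walker on a ring with arbitrary nearest neighbour rates, solved by Derrida [1]. Toroczkai and Zia [2] extended this solution to a hole moving through a string of particles on a lattice with one defect bond. They pointed to three further problems: many holes, many impurities, and random asymmetric rates. Here we treat all three together, for the velocity.

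### 1.1 Hopping with a single hole

A single hole meets each of the $N(N+1)$ particle–bond pairs once before the sequence repeats. It is therefore equivalent to one "quasi-walker" on a ring of that length [2], whatever the number of impurities. For random rates, its motion is governed by the exponent $\kappa$ of Kesten, Kozlov and Spitzer [3], defined below. When $\kappa<1$, rare traps make the velocity vanish as $N\to\infty$.

With several holes, the configurations no longer form a chain. Even one slow bond in a uniform ring is then a difficult problem [4,5]. Random asymmetric rates have been studied when they depend on the particle alone or on the bond alone. In these cases the traps survive at finite density, and the current vanishes as a power of the size [6,7]; see [8–10] for rigorous results. Tying $m$ walkers together in a common medium makes trapping stronger, since $\kappa$ is replaced by $\kappa/m$ [11]. We know of no corresponding result for rates that depend on both the particle and the bond.

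### 1.2 The model with many holes and many impurities

The ring has $L=N+K$ sites, occupied by $N$ labelled particles and $K$ holes. The rules are:

1) The only moves are exchanges of a hole with a neighbouring particle.

2) A hole and particle $i$ exchange across bond $b$ at rate $p(i,b)$ if the hole goes right, and at rate $q(i,b)$ if it goes left. All rates lie in $[e^{-B},1]$ for some constant $B$.

3) The $NL$ pairs $(p,q)$ are independent and identically distributed.

Rules 1) and 2) include the model of [2]. Rule 3) specifies the disorder. The velocity $V$ is the net number of exchanges per hole and per unit time in the steady state. Let

$$
F=\ln(q/p),\qquad f=-\langle F\rangle,\qquad \Lambda(w)=\ln\langle e^{wF}\rangle ,
$$

where brackets denote the disorder average. We assume that $f>0$ and that $F>0$ with positive probability. Then $\Lambda$ has a unique positive zero $\kappa$.

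For $0=y_0\le y_1\le\dots\le y_m$, define

$$
\Phi_k=\sum_{j=0}^{k-1}\Lambda(y_k-y_j),\qquad
\kappa_m=\max\{\,y_m:\ \Phi_1\le0,\dots,\Phi_m\le0\,\}. \tag{1}
$$

In particular, $\kappa_1=\kappa$. We prove two results.

**(I) Fixed number of holes.** *Let $\kappa<1$ and let $K$ be fixed. As $N\to\infty$, in probability,*

$$
\frac{\ln V}{\ln N}\to2-\gamma_K,\qquad
\gamma_K=\max\left\{1+\frac1\kappa,\ \max_{m_1+\dots+m_r=K}\frac{r+1}{\kappa_{m_1}+\dots+\kappa_{m_r}}\right\}. \tag{2}
$$

*The inner maximum is over all partitions of $K$ into positive integers.*

**(II) Fixed fraction of holes.** *Let $\delta\le K/L\le1-\delta$, with $\delta>0$. There is a constant $C=C(B,\delta)$ such that, for every $f>0$,*

$$
V\ge\exp(-e^{C/f}) \tag{3}
$$

*with probability tending to one as $N\to\infty$. If $\mathrm{Var}\,F\ge\sigma^2>0$ and $f$ is small enough, depending on $B,\delta,\sigma$, then also*

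$$
V\le\exp(-e^{c/f}) \tag{4}
$$

*with probability tending to one, where $c=c(B,\delta,\sigma)>0$.*

Thus a finite density of holes removes the zero-velocity phase altogether. As explained below, the model also describes an interface of bounded slope in a random field. For driven interfaces, scaling theory predicts the creep law $\ln(1/V)\sim f^{-\mu}$ [12]. Monthus and Garel [13] argued instead for a zero-velocity phase, for a line with the same slope constraint in a random potential. By (II), neither behaviour occurs for the random field.

Section 2 introduces the interface and gives estimates valid for arbitrary rates. Section 3 explains the meaning of $\kappa_m$. Results (I) and (II) are derived in Sections 4 and 5. Section 6 treats special cases.

## 2 Definition of the model as an interface

### 2.1 Cells and their energies

We use the corner growth picture of exclusion processes [14]. Unroll the ring and label the holes by $j\in\mathbb Z$, with hole $j+1$ behind hole $j$. Let $x_j$ be the last particle that hole $j$ has passed. Then

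$$
x_{j+1}\le x_j,\qquad x_{j+K}=x_j-N .
$$

The passage of hole $j$ past particle $s$ is represented by the *cell* $(j,s)$, in row $j$ and column $s$. It carries the rates of particle $s$ mod $N$ and bond $s-j$ mod $L$. Cells that differ by $(K,-N)$ are identified.

A configuration is the set $\eta=\{(j,s):s\le x_j\}$. It is a *down-set*: with any cell $z$ it contains the quadrant $Q_z=\{z':z'\le z\}$, the order being coordinatewise.

Give each cell two Poisson clocks, with rates $p$ and $q$. When the first rings the cell is added, and when the second rings it is removed, provided that the result is a down-set. Evolutions that use the same clocks preserve inclusion. A *ceiling*, which forbids additions outside a given down-set, can only lower the configuration. A *floor*, which forbids removals from a given down-set, can only raise it.

For a finite set $R$ of cells, write $F(R)=\sum_{z\in R}F(z)$. Define the energy by

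$$
E(\eta')-E(\eta)=F(\eta'\setminus\eta)\qquad(\eta\subset\eta').
$$

The unrolled dynamics obeys detailed balance with respect to $e^{-E}$, also in the presence of floors and ceilings.

### 2.2 Two bounds on passage times

Let $\eta'$ be $\eta$ with one more cell. Starting from any configuration that contains $\eta$, the mean time $\tau$ needed to contain $\eta'$ satisfies

$$
\tau\le e^B\mathcal Z(\eta'),\qquad
\mathcal Z(\eta')=\sum_{\zeta\subset\eta'}e^{E(\eta')-E(\zeta)} . \tag{5}
$$

To see this, start from $\eta$ and impose the ceiling $\eta'$. If $\mathcal Z<\infty$, the equilibrium probability of $\eta'$ is $1/\mathcal Z$. Kac's formula for the mean return time then gives

$$
\mathcal Z=1+\sum_\zeta q_\zeta\tau_\zeta ,
$$

where $q_\zeta$ is the rate from $\eta'$ to $\zeta$ and $\tau_\zeta$ is the mean time to come back. Keeping the term $\zeta=\eta$ proves (5). With a floor, the sum in (5) runs over the configurations above it.

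In the other direction, start from $\eta$ and let $H>0$. Let $\mathcal X$ be a set of configurations, each with energy at least $E(\eta)+H$ and with at most $\Delta$ allowed moves. Then

$$
\mathrm{Prob}(\mathcal X\text{ is reached by time }t)\le t\,\Delta\,|\mathcal X|\,e^{-H}. \tag{6}
$$

Indeed, by reversibility any configuration $\xi$ has probability at most $e^{E(\eta)-E(\xi)}$ at any time. By detailed balance, the mean rate of jumps into each element of $\mathcal X$ is therefore at most $\Delta e^{-H}$.

### 2.3 Stable configurations and pushes

Define the excess energy $X(\eta)=E(\eta)-\min_{\zeta\subset\eta}E(\zeta)$, and call $\eta$ *stable* if $X(\eta)=0$. Ordered sequences of metastable states are a familiar tool in the theory of creep [15]. We need the following fact.

**(S)** *Let $\eta$ be stable. Add cells one at a time, so that the energy never exceeds $E(\eta)+H$ and ends at or below $E(\eta)$. Then there is an initial part of this path along which $X\le H+B$, and whose last configuration contains a stable $\zeta\supsetneq\eta$.*

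For any $\xi$ we have $E(\xi)+E(\eta)=E(\xi\cup\eta)+E(\xi\cap\eta)$. Stability therefore gives $E(\xi)\ge E(\xi\cup\eta)$. Stop the path when it first contains some $\zeta\supsetneq\eta$ with $E(\zeta)\le E(\eta)$, and take such a $\zeta$ of least energy. The preceding inequality shows that $\zeta$ is stable, and that $X\le H$ before the last step. One more cell raises $X$ by at most $B$. This proves (S).

We apply (S) to *pushes*. To push hole $k$ to column $s$ is to advance it one step at a time, moving along any holes in its way. The region swept is

$$
R_k(s)=Q_{(k,s)}\setminus\eta .
$$

## 3 A hierarchy of Kesten exponents

We show that $e^{-\kappa_mH}$ is, to exponential accuracy, the probability that $m$ holes face a barrier of height $H$. Throughout, $y$ is a maximizer in (1) and $\epsilon_k=y_k-y_{k-1}$.

### 3.1 Growth of the exponents

Let $S$ be a finite set of positive integers, any two of which differ by a factor of at least 2. Put $n_j=\#\{k\in S:k\ge j\}$. For every $j_0\ge1$,

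$$
\sum_{j\ge j_0}n_j^2=\sum_{k,k'\in S}\big(\min(k,k')-j_0+1\big)^+\le3\sum_{j\ge j_0}n_j .
$$

Hoeffding's lemma gives $\Lambda(w)\le-fw+B^2w^2/2$. Hence

$$
\sum_{j\ge j_0}\Lambda(\lambda n_j)\le0,\qquad \lambda=\frac{2f}{3B^2}. \tag{7}
$$

By (7), the sequence $\lambda\lfloor\log_2(2k)\rfloor$, $k\ge1$, is admissible in (1).

Conversely, $\Phi_{2l}\le0$ implies $\Lambda(y_{2l}-y_l)\le-\min\Lambda$, so the differences $y_{2l}-y_l$ are bounded. Also, $\kappa_m$ is nondecreasing, because the last term of an admissible sequence may be repeated. Thus

$$
\kappa_m\ \text{is of order}\ \ln m\qquad(m\to\infty). \tag{8}
$$

### 3.2 The probability that all pushes are blocked

Fix the positions of $m$ consecutive holes, numbered $1,\dots,m$. Fix columns $s_k$ such that the regions $R_k=R_k(s_k)$ involve only these $m$ rows and carry independent rates. We claim that

$$
\mathrm{Prob}\big(F(R_k)\ge H\text{ for all }k\le m\big)\le C_m\,e^{-\kappa_mH}. \tag{9}
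$$

The points $x_j$ and $s_k$ cut the relevant columns into at most $2m$ intervals. In each interval the absent cells begin at a fixed row $j_0$, and a fixed set of the regions $R_k$ is present. Each of these regions occupies the rows $j_0,\dots,k$.

Sum $F$ over the interval in each row that is used, and arrange the sums in decreasing order as $G_{j_0}\ge G_{j_0+1}\ge\dots$. Their partial sums are nonnegative up to some index $l$ and negative afterwards. The contribution of the interval to $\sum_k\epsilon_kF(R_k)$ is therefore at most

$$
\sum_{k=j_0}^l\epsilon_k(G_{j_0}+\dots+G_k)=\sum_{j=j_0}^l(y_l-y_{j-1})\,G_j ,
$$

where an empty sum is zero.

The numbers $\Lambda(y_l-y_{j-1})$, $j=1,\dots,l$, are first positive and then nonpositive, and their total is $\Phi_l\le0$. Their sum over $j\ge j_0$ is thus nonpositive as well.

For fixed $m$, there are boundedly many choices of the orderings and of the indices $l$. Each choice gives deterministic weights $w(z)$ with $\langle\exp\sum_zw(z)F(z)\rangle\le1$. On the event in (9), one of these weighted sums is at least $\sum_k\epsilon_kH=\kappa_mH$. Markov's inequality proves (9).

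### 3.3 The optimal trap

Pushes are only a small family of possible motions. Nevertheless, all motions can be blocked at the same exponential cost.

**(T)** *As $H\to\infty$, there are a staircase $U$ with $m$ rows of length $O(H)$, and an event for its rates of probability at least $e^{-\kappa_mH-o(H)}$, with the following property. Every Young diagram in $U$ has $F\ge-o(H)$. If the diagram contains a complete row of $U$, then it has $F\ge H-o(H)$.*

Problem (1) is convex in the variables $\epsilon_k\ge0$, and small equal $\epsilon_k$ satisfy its constraints strictly. Hence there are Lagrange multipliers $t_l\ge0$ with $t_l\Phi_l=0$. Writing $g_{jl}=\Lambda'(y_l-y_{j-1})$, they satisfy

$$
e_k:=\sum_{l\ge k}t_l\sum_{j\le k}g_{jl}\ge1,
\qquad\text{with equality if }\epsilon_k>0. \tag{10}
$$

We first check the signs of

$$
v_l=\sum_{j\le l}g_{jl}=\frac{\partial\Phi_l}{\partial\epsilon_l},
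\qquad u_j=\sum_{l\ge j}t_lg_{jl}.
$$

Suppose that $t_l>0$, so that $\Phi_l=0$. As a function of $\epsilon_l$, $\Phi_l$ is convex and takes the value $\Phi_{l-1}\le0$ at zero (with $\Phi_0=0$). Hence $v_l\ge0$ if $\epsilon_l>0$.

If instead $\epsilon_l=0$ and $v_l<0$, transfer $t_l$ to $t_{l-1}$, or discard it when $l=1$. This raises $e_l$ and preserves all the other conditions. Doing so for $l=m,\dots,1$, we arrange that $v_l\ge0$ whenever $t_l>0$.

Next, $u_1=e_1>0$. If $\epsilon_{j-1}>0$, then

$$
u_j=e_j-e_{j-1}+t_{j-1}v_{j-1}\ge0 .
$$

If $\epsilon_{j-1}=0$, then $u_j=u_{j-1}-t_{j-1}\Lambda'(0)\ge u_{j-1}$. Thus every $u_j$ is nonnegative.

Build $U$ from blocks $l=m,m-1,\dots,1$, placed in this order from left to right. Block $l$ consists of rows $1,\dots,l$ and $\lfloor t_lH\rfloor$ columns. By (10), $t_m>0$. In row $j$ of block $l$, tilt the law of the rates by the factor $e^{(y_l-y_{j-1})F}$, so that the mean of $F$ becomes $g_{jl}$.

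These means are nonincreasing along every row and every column. The row and column totals are nonnegative, up to bounded rounding errors. Hence the same is true of every initial piece of a row or column.

Any Young diagram in $U$ is a union of initial column pieces, so its mean energy is at least $-O(1)$. A diagram with row $k$ complete consists of a rectangle of mean energy $e_kH+O(1)$, together with initial pieces of rows and columns. Its mean energy is therefore at least $H-O(1)$.

The relative entropy of the tilted law, divided by $H$, tends to

$$
\sum_lt_l\sum_{j\le l}\big[(y_l-y_{j-1})g_{jl}-\Lambda(y_l-y_{j-1})\big]
=\sum_k\epsilon_ke_k=\kappa_m .
$$

Under the tilted law, with probability tending to one, all initial row sums and the logarithm of the likelihood ratio lie within $H^{2/3}$ of their means. Changing back to the original law proves (T).

## 4 A fixed number of holes

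The medium is periodic under $s\to s+NL$. Let $T=NL/V$ be the time needed for one period. We must show that $T=N^{\gamma_K+o(1)}$. Statements about the disorder in this section hold with probability tending to one. For a partition of $K$, we write $\Sigma=\kappa_{m_1}+\dots+\kappa_{m_r}$.

### 4.1 Lower bound on the time

A *lap* consists of rows $1,\dots,K$ and columns $aN<s\le(a+1)N$. The laps with $0\le a<\lfloor L/K\rfloor$ involve distinct particle–bond pairs, so their rates are independent.

Split the holes into consecutive groups of sizes $m_1,\dots,m_r$. Split a lap into $r$ equal zones, one for each group, with the leading group in the rightmost zone. Set $H=h\ln N$. Each zone has $N^{1-o(1)}$ disjoint places for a trap of type (T) for its group. Call the lap *blocking* if every zone contains such a trap.

In a blocking lap, let $\eta$ be the configuration with every group at the entrance to its trap. When hole 1 first enters the lap, the configuration is contained in $\eta$. Raise it to $\eta$ and impose $\eta$ as a floor.

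Before hole 1 can leave the lap, some row of some trap must be completed. At the first such moment the energy is at least $E(\eta)+H-o(H)$, and there are only $O((\ln N)^K)$ possible configurations. By (6), the lap takes time at least $N^{h-o(1)}$ with probability at least $1/2$.

Take first $K$ groups of size one and $h<1/\kappa$. A lap is then blocking with probability tending to one. Hence $T\ge N^{1+h-o(1)}$.

Take next any partition, with $1/\kappa\le h<(r+1)/\Sigma$. A lap is blocking with probability at least $N^{r-\Sigma h-o(1)}$, which is much larger than $1/N$. Some lap is therefore blocking, and $T\ge N^{h-o(1)}$. Partitions with $(r+1)/\Sigma\le1/\kappa$ do not affect (2). Thus $T\ge N^{\gamma_K-o(1)}$.

### 4.2 Upper bound on the time

By Hoeffding's inequality, every row segment of length $d\ge(\ln N)^2$ has $F\le-fd/2$. It suffices to check lengths up to $3(\ln N)^2$ and to concatenate.

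Put $\ell=\lceil(\ln N)^3\rceil$. Any $K$ row segments, the longest of which has length $d\ge\ell$, then have total $F\le-fd/3$. It follows that stable configurations exist, that every push by $\ell$ steps lowers the energy, and that

$$
\mathcal Z(\xi)\le(\ell+1)^Ke^{X(\xi)}+o(1)\qquad\text{for all }\xi .
$$

Define the barrier of the best push,

$$
\beta(\eta)=\min_k\ \max_{x_k\le s\le x_k+\ell}F(R_k(s)).
$$

Partly filled columns add at most $KB$ to the energy. By (S) and (5), we obtain a strictly increasing sequence of stable configurations in which the step from $\eta$ takes mean time at most $N^{o(1)}e^{\beta(\eta)}$. Consequently,

$$
T\le N^{o(1)}\sum_{0\le H\le KB\ell}e^Hn_H , \tag{11}
$$

where $H$ is an integer and $n_H$ is the largest number of members of the sequence, in one period, with $\beta\ge H$. We bound $n_H$ in two ways.

Divide the holes into *clusters* by cutting at all gaps larger than $\ell$. For large $N$ there is at least one such gap, and a push stays within one cluster. A period contains at most $N^{r+1+o(1)}$ configurations with cluster sizes $m_1,\dots,m_r$. Different clusters use independent rates. Applying (9) to each cluster and summing over the endpoints of the pushes, we find

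$$
\big\langle\#\{\eta\text{ with these cluster sizes}:\beta(\eta)\ge H\}\big\rangle
\le N^{r+1+o(1)}e^{-\Sigma H}. \tag{12}
$$

For the second bound, note that each step of the sequence adds a cell just in front of some hole, and that no cell is added twice. If $\beta\ge H$, the leader of that hole's cluster faces a row segment of length at most $\ell$ with $F\ge H$. This segment begins within $K$ rows and $K\ell$ columns of the added cell. A given segment has $F\ge H$ with probability at most $e^{-\kappa H}$, so

$$
\langle n_H\rangle\le N^{2+o(1)}e^{-\kappa H}. \tag{13}
$$

By Markov's inequality, (12) and (13) also hold without the averages, simultaneously for all $H$ in (11).

Write $H=h\ln N$. For $h\le1/\kappa$, (13) bounds the terms of (11) by $N^{1+1/\kappa+o(1)}$, since $\kappa<1$.

For $h\ge1/\kappa$, use (12). A partition contributes at most $N^{r+1+(1-\Sigma)h+o(1)}$. It contributes nothing if $h>(r+1)/\Sigma+o(1)$, since its count is an integer. The exponent is linear in $h$. At $h=1/\kappa$ it is at most $1+1/\kappa$, because $\Sigma\ge r\kappa$. At $h=(r+1)/\Sigma$ it equals $(r+1)/\Sigma$.

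Thus $T\le N^{\gamma_K+o(1)}$, and (I) is proved.

## 5 A fixed fraction of holes

Let $\varrho=K/L$, and define the *level* of a cell by

$$
\phi(j,s)=(1-\varrho)j+\varrho s .
$$

It is invariant under the shift $(K,-N)$, and the interface rises through the levels at speed $\varrho V$.

We first work in the whole plane, with independent rates in all cells. Let $W_z(w)$ be the square of cells within distance $w$ of $z$ in each coordinate.

An *$(a,w,t)$-rule with error $\varepsilon$* assigns to every cell $z$ an event $\mathcal G_z$, determined by the rates and clocks of $W_z(w)$ during $[0,t]$. Its probability, averaged over rates and clocks, is at least $1-\varepsilon$. On $\mathcal G_z$ we require the following of every trajectory of down-sets that obeys these clocks: if it initially contains all cells of $W_z(w)$ with $\phi\le\phi(z)-a$, then it contains $z$ at time $t$.

### 5.1 Advancing by one level

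Let $n_0=\lceil e^{C/f}\rceil$, with $C=C(B,\delta)$ large. We show that for every integer $n\ge n_0$,

$$
\text{there is a }(1,n^2,e^{2n})\text{-rule with error }e^{-110n}. \tag{14}
$$

Note that $1/f\le\ln n$. Set

$$
g=\lceil n^{0.55}\rceil,\qquad \ell=\lceil n^{0.9}\rceil,\qquad \theta=n^{-0.05}.
$$

*The interface retreats very little.* Run the dynamics from a quadrant $Q_{z'}$, with this quadrant as ceiling. The missing cells form a reversed Young diagram. There are at most $e^{3g}$ diagrams with $g^2$ cells. By Hoeffding's inequality, all of them have $F\le-fg^2/2$, except with probability $e^{3g-f^2g^2/8B^2}$.

By (6), none of them is then reached within time $e^{2n}$, except with probability $3g^2e^{2n+3g-fg^2/2}$. Both errors are $o(e^{-110n})$. Apart from these errors, once $z'$ is present, the cell $z'-(g,g)$ remains present for a time $e^{2n}$. The argument involves only cells within distance $g^2$ of $z'$.

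*Reduction to a box.* Put $v=\ell-\lceil3\theta\ell\rceil$ and $z^*=(v,v)$. Choose the origin so that $z=z^*-(g,g)$. The cells $(g,\ell+g)$ and $(\ell+g,g)$ have level at most $(1-\delta)\ell+g\le\phi(z)-1$. They are therefore present initially, and the cells $(0,\ell)$ and $(\ell,0)$ remain present throughout.

The trajectory then dominates the dynamics of Young diagrams in the box $[1,\ell]^2$, started from the empty diagram. If this dynamics reaches $z^*$ before time $e^{2n}$, one more use of the retreat estimate shows that $z$ is present at time $e^{2n}$.

*Some push always succeeds.* The box contains at most $4^\ell$ diagrams. Except with probability $16^\ell e^{-f^2g^2/2B^2}$, every difference of two diagrams that has at least $g^2$ cells has negative energy.

Take a diagram that does not contain $z^*$. Among its absent cells with $j\le v$, let $(j_*,s_*)$ minimize $s+\theta j$. Then $s_*\le\ell-2\theta\ell$. Put $k_0=\lceil g/\theta\rceil$. By minimality, all rows $j\le j_*-k_0$ are filled up to column $s_*+g-1$.

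Renumber the rows so that row $j_*-k_0$ becomes row 0. Consider the pushes, up to column $s_*+g-1$, of the holes

$$
k_i=2^ik_0,\qquad 1\le i\le m=\lfloor0.2\log_2n\rfloor .
$$

They stay in the box, since $g$ and $k_m$ are $o(\theta\ell)$. They involve only rows with positive numbers. Each sweeps at least $g^2$ cells, and so ends at negative energy.

For fixed columns $s_1,\dots,s_m$, apply (7) in each column separately. This gives

$$
\Big\langle\exp\Big(\lambda\sum_iF(R_{k_i}(s_i))\Big)\Big\rangle\le1 .
$$

Hence the probability that, for some diagram, all $m$ pushes reach energy $n$ is at most $4^\ell\ell^me^{-\lambda mn}$. This is $o(e^{-110n})$ if $C$ is large, because $\lambda m$ is of order $f\ln n\ge C$.

Outside these exceptional events, apply (S) repeatedly, starting from the empty diagram, with $H=n+B\ell$. At most $\ell^4$ additions of cells are needed to reach $z^*$. By (5), each takes mean time at most $4^\ell e^{n+B\ell+2B}$. The total mean time is thus at most $e^{3n/2}$. By monotonicity, the same bound holds from any initial diagram.

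Splitting $[0,e^{2n}]$ into intervals of length $2e^{3n/2}$, we see that $z^*$ is missed with probability at most $2^{-\lfloor e^{n/2}/2\rfloor}$. This proves (14).

### 5.2 Advancing on all scales

We now use a multiscale argument of the kind common for walks in random media (see, e.g., [16]).

First we explain how rules are chained. Suppose that all cells of $W_z(\rho)$ with level at most $c$ are present, and that $c+a\le\phi(z)$. Apply an $(a,w,t)$-rule at every cell of $W_z(\rho-w)$ with level in $(c+a-1,c+a]$. If all these events occur, then at time $t$ all cells of $W_z(\rho-w)$ with level at most $c+a$ are present. Indeed, each of them lies below a tested cell, as is seen by following a monotone path to the upper corner of the square.

Define

$$
n_i=2^in_0,\qquad M_i=\lfloor e^{3n_i}\rfloor,\qquad a_0=1,\qquad a_{i+1}=M_ia_i,\qquad w_i=n_i^2a_i .
$$

Then $a_i\le e^{3n_i}$. We construct $(a_i,w_i,t_i)$-rules with errors $e^{-40n_i}$ and with

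$$
t_i/a_i\le2e^{2n_0}. \tag{15}
$$

For $i=0$ we use (14), with $t_0=e^{2n_0}$. To pass from $i$ to $i+1$, write $n=n_i$ and chain $M_i$ *slots*, each of which gains $a_i$ levels. A slot is of one of two kinds:

- A *fast* slot uses rule $i$ once and takes time $t_i$.
- A *slow* slot uses (14) $a_i$ times and takes time $a_ie^{2n}$.

Either kind shrinks the square by $w_i$. The total shrinkage is less than $w_{i+1}$.

We use exactly $J=15n^2$ slow slots. The first $J$ fast slots that fail are replaced by slow ones. If fewer fail, the last slots are made slow to complete the number. Thus

$$
t_{i+1}=(M_i-J)t_i+Ja_ie^{2n},\qquad
\frac{t_{i+1}}{a_{i+1}}\le\frac{t_i}{a_i}+\frac{15n^2e^{2n}}{M_i}.
$$

Summing over $i$ gives (15).

The square $W_z(w_{i+1})$ has at most $e^{13n}$ cells. A fast slot with a prescribed index and starting time therefore fails with probability at most $e^{-27n}$. For a slow slot the bound is $e^{-94n}$. The starting time is determined by the index and the number of earlier slow slots. Hence the probability that any slow slot fails is at most $e^{-90n}$.

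The construction can otherwise fail only if there are $J+1$ fast failures. Consider those numbered $1$, $1+5n^2$, $1+10n^2$ and $1+15n^2$. Their starting times are determined by their slot indices. Their levels are at least $5w_i$ apart, so they depend on disjoint sets of cells. Summing over the four indices bounds this probability by $(M_ie^{-27n})^4\le e^{-96n}$.

The total error is less than $e^{-80n}=e^{-40n_{i+1}}$, which completes the induction.

### 5.3 Return to the finite ring

Take the largest $i$ with $e^{4n_i}\le N$. Rule $i$ then has error at most $N^{-5}$, and $w_i=o(N)$. The cells of a square of this size correspond to distinct particle–bond pairs, so the rule applies on the ring.

By Markov's inequality, with probability tending to one the rates satisfy

$$
\sum_z\mathrm{Prob}(\mathcal G_z\text{ fails}\mid\text{rates})\le N^{-5/2},
$$

where the sum is over the $NL$ inequivalent cells. Fix such rates, and let $Y$ be the lowest level of an absent cell.

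In each time interval of length $t_i$, $Y$ increases by at least $a_i$, except with probability $N^{-5/2}$. In the exceptional case it decreases by at most the number of jumps, which is dominated by a Poisson variable of mean $2Kt_i$. By the Cauchy–Schwarz inequality and (15), the expected loss is $O(N^{-1/4}t_i)=o(a_i)$.

Hence $\varrho V\ge e^{-2n_0}/3$ for large $N$. Enlarging $C$ gives (3).

### 5.4 Hyperbolic traps

It remains to prove (4). Let $A=\lfloor e^{c_1/f}\rfloor$, with $c_1>0$ small. Every Young diagram with at most $A$ cells lies in

$$
U=\{(j,s):j,s\ge1,\ js\le A\},\qquad |U|\le A(1+\ln A).
$$

Call $U$ a *trap* if every diagram with exactly $A$ cells has $F\ge fA/2$.

Tilt the law in $U$ by a factor $e^{\omega F}$ so that the mean of $F$ changes from $-f$ to $+f$. Since $\Lambda''(w)\ge\sigma^2e^{-2Bw}$ for $w\ge0$, we have $\omega=O(f)$ for small $f$. The relative entropy is thus $\mathcal H=O(f^2A\ln A)$.

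Under the tilted law, $U$ fails to be a trap with probability at most $e^{3\sqrt A-f^2A/8B^2}$, which is below $1/2$ for small $f$. The entropy inequality then gives, under the original law,

$$
\mathrm{Prob}(U\text{ is a trap})\ge e^{-2(\mathcal H+\ln2)}\ge e^{-fA/8},
$$

provided that $c_1$, and then $f$, are small enough.

Consider the translates $U+(iA,iA)$ for $0\le i<\lfloor N/A\rfloor$. They are independent. With probability tending to one, at least $(N/2A)e^{-fA/8}$ of them are traps.

When the cell $(iA,iA)$ first appears, the quadrant strictly above it is empty. The next such diagonal cell cannot appear until this quadrant contains $A$ cells. Impose the complement of the quadrant as a floor. If the quadrant holds a trap, (6) shows that this takes time at least $e^{fA/3}$ with probability at least $1/2$.

The medium repeats after the shift $(N,N)$, which raises the level by $N$. Therefore

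$$
\frac{N}{\varrho V}\ge\frac{N}{4A}\,e^{fA/3-fA/8}.
$$

For small $f$ this gives (4) with $c=c_1/2$, and (II) is proved.

## 6 Special cases

### 6.1 One hole

For $K=1$ the configurations form a chain, and Kac's formula in Section 2.2 has only one term. Let $\eta_s$ be the configuration with $x_1=s$, and let $q_s$ be the removal rate of its last cell. Whenever the energy decreases over a period,

$$
\frac{N(N+1)}{V}=\sum_{s=1}^{N(N+1)}\frac{\mathcal Z(\eta_s)-1}{q_s}.
$$

This is the velocity formula of [1,2], for any pattern of impurities. For random rates, (2) gives $\gamma_1=2/\kappa$, as expected from [3] for a ring of length $N(N+1)$.

### 6.2 Two holes and impurities that reverse the bias

Let $F=B$ with probability $\alpha<1/2$, and $F=-B$ otherwise. Then

$$
e^{B\kappa}=\frac{1-\alpha}{\alpha},\qquad
e^{\Lambda(w)}=\frac{\cosh B(w-\kappa/2)}{\cosh(B\kappa/2)} .
$$

For $m=2$, the best choice in (1) is $y_2-y_1=\kappa/2$, which minimizes $\Lambda(y_2-y_1)$. It is compatible with $y_1\le\kappa$ because $\cosh^2x\le\cosh2x$. Hence, for $\kappa<1$,

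$$
\kappa_2=\frac\kappa2+\frac1B\,\mathrm{arcosh}\frac1{4\alpha(1-\alpha)},\qquad
\gamma_2=\max\Big\{1+\frac1\kappa,\ \frac3{2\kappa},\ \frac2{\kappa_2}\Big\}.
$$

The three terms describe, in order, ordinary laps, a rare lap in which the holes are caught in separate traps, and a single trap that holds both. The ratio $\kappa_2/\kappa$ tends to $3/2$ as $\alpha\to0$ and to $(1+\sqrt2)/2$ as $\alpha\to1/2$. For small $\kappa$, separate traps therefore dominate in the first limit, and the common trap in the second.

### 6.3 A large fixed number of holes

If $r\ge1/\kappa$, then $(r+1)/\Sigma\le1+1/\kappa$. If $r<1/\kappa$, some group has more than $\kappa K$ holes, and (8) makes $\Sigma$ large when $K$ is large. Hence

$$
\gamma_K=1+1/\kappa\qquad\text{for all sufficiently large }K .
$$

Finitely many extra holes thus raise the velocity from $N^{2-2/\kappa}$ to $N^{1-1/\kappa}$, up to factors $N^{o(1)}$, but no further.

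## 7 Summary and outlook

We have extended the hopping model of [2] to many holes and many impurities with random asymmetric rates. The quasi-walker is replaced by an interface in a random field. Because successive holes meet different rates, followers can help a trapped hole, and the exponents $\kappa_m$ measure this help exactly. They determine the velocity exponent (2) for every fixed number of holes. Their growth is unbounded but only logarithmic. This accounts for both parts of (II): the velocity is positive at finite density, yet doubly exponentially small at weak bias.

Several questions remain open. We have not determined the diffusion constant for $K>1$, the limit of $f\ln\ln(1/V)$, or the crossover in which $K\to\infty$ with $K/N\to0$. Results (I) and (II) also rely on the independence in rule 3). Disorder that is partly attached to particles or bonds, as for a copolymer in a gel, should interpolate between our results and those of [6,7]. The bounds of Section 2 remain valid in that setting.
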